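\documentclass[twoside]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[The Generalized Principal Ideal Theorem]
{The Generalized Principal Ideal Theorem from One Chain of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We deduce the generalized principal ideal theorem, in the strong form
given by Eisenbud, Huneke and Ulrich, from Krull's theorem and linear
algebra alone, by writing down one chain of primes in a polynomial ring.
The same chain shortens the proof of their extension of Kwieci\'nski's
bound for the heights of Fitting ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,m)$ be a Noetherian local ring and $N$ a finitely generated
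$R$-module. The \emph{order ideal} of an element $x\in N$ is
$$
N^*(x)=\{f(x)\mid f\in N^*\},\qquad\text{where } N^*=\Hom_R(N,R).
$$
When $N$ is free and $x\in mN$, Krull's principal ideal theorem bounds
the height of $N^*(x)$ by the rank of $N$. The generalized principal
ideal theorem removes the assumption that $N$ is free. Eisenbud and Evans
(\cite{EE}) proved it for rings containing a field, using big
Cohen--Macaulay modules. Bruns (\cite{B}) proved it in general by
reducing to the catenary case and adjoining variables. Both papers apply
it to the heights of determinantal ideals.

The simplest earlier proof that we know is that of Eisenbud, Huneke and
Ulrich (\cite[Theorem~2.2]{EHU1}), who also sharpened the statement.
They form the cokernel $M$ of the dual of a free cover of $N$, and apply
Krull's theorem in a localization of $\Sym(M)$. To estimate the dimension
of this local ring they use three further results:

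\begin{itemize}
\item[a)] a positively graded algebra of finite type over $R$ attains its
dimension at its homogeneous maximal ideal;
\item[b)] the formula of Huneke and Rossi (\cite[Theorem~2.6]{HR}) for
the dimension of a symmetric algebra;
\item[c)] a lemma comparing the numbers of generators of $M$ and $N$.
\end{itemize}

\noindent
We prove their theorem without the module $M$ and without a), b) or c).
In their place we extend a basis of a vector space, which produces an
explicit chain of primes. There is no preliminary reduction to a domain
or to a complete or catenary ring.

The way in which Krull's theorem enters is due to these earlier authors.
Adjoining a variable for each coefficient of $x$ goes back to Bruns, and
the substitution that ends our proof is that of \cite[Lemma~2.1]{EHU1}:
when the elements $e_i$ below minimally generate $N$, our ring $R[T]/J$
is their $\Sym(M)$. The length of our chain is the lower bound that b)
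would supply. The simplification is that this chain can be read off
directly from $N$, and that it ends at the very maximal ideal where
Krull's theorem is to be applied.

Section~2 contains the whole proof. It also gives the refinement
\cite[Theorem~3.5]{EHU2}, which was obtained by completion and the theory
of integral dependence of modules. In Section~3, which is a supplement,
we recover the remaining theorems of \cite{EHU1}, including the extension
of Kwieci\'nski's bound (\cite{K}).

Standard facts of dimension theory can be found in \cite{E} and \cite{M}.
Results from \cite{EHU1} and \cite{EHU2} are numbered as in the arXiv
versions.

\section{Linear Forms and Order Ideals}

The only result quoted in this section is Krull's theorem, in the
following form (see \cite[Corollary~10.9]{E}).

\begin{Lemma}[Krull]\label{krull}
If $A$ is a Noetherian local ring and $z_1,\dots,z_n$ lie in its maximal
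ideal, then $\dim A/(z_1,\dots,z_n)\geq \dim A-n$.
\end{Lemma}

For a prime $Q$ of $R$, let $\mu_Q(N)$ be the minimal number of generators
of $N_Q$. Thus $\mu_Q(N)=\dim_K(N\otimes_RK)$, where $K$ is the field of
fractions of $R/Q$.

\begin{Theorem}\label{main}
Let $N$ be a finitely generated module over a Noetherian local ring
$(R,m)$, and let $x\in mN$. For every prime $Q$ of $R$,
$$
\dim R/N^*(x)\geq \dim R/Q-\mu_Q(N),
$$
and consequently $\hgt N^*(x)\leq \dim R-\dim R/Q+\mu_Q(N)$.
\end{Theorem}

For minimal primes $Q$ this is \cite[Theorem~2.2]{EHU1}. For a domain and
$Q=0$ it gives $\hgt N^*(x)\leq\rank N$.

\begin{proof}
Write $x=a_1e_1+\dots+a_ne_n$ with $a_i\in m$ and $e_i\in N$. Let $J$ be
the ideal of $R[T]=R[T_1,\dots,T_n]$ generated by the linear forms
$$
L_f=f(e_1)T_1+\dots+f(e_n)T_n,\qquad f\in N^*.
$$

Let $K$ be the field of fractions of $R/Q$. The image of $L_f$ in $K[T]$
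depends $K$-linearly on the functional $f\otimes K$ on $N\otimes_RK$, so
these images span a $K$-vector space of some dimension $r\leq\mu_Q(N)$.
Extend a basis $y_1,\dots,y_r$ of this space to a basis $y_1,\dots,y_n$
of the linear forms of $K[T]$, and let $P_j\subset R[T]$ be the preimage
of the prime ideal $(y_1,\dots,y_j)$. Clearing denominators in $y_{j+1}$
shows that $P_j\neq P_{j+1}$. Choosing primes
$Q=Q_0\subsetneq\dots\subsetneq Q_d=m$ with $d=\dim R/Q$, we get
\begin{equation}\label{chain}
J\subset P_r\subsetneq\dots\subsetneq P_n=(Q_0,T)
\subsetneq\dots\subsetneq(Q_d,T)=(m,T).
\end{equation}
So the local ring $A=(R[T]/J)_{(m,T)}$ has dimension at least $n-r+d$.

As $a_i\in m$, the $n$ elements $T_i-a_i$ lie in the maximal ideal of $A$.
As $L_f(a_1,\dots,a_n)=f(x)$, factoring them out leaves $R/N^*(x)$.
Lemma~\ref{krull} now gives
$$
\dim R/N^*(x)\geq d-r\geq d-\mu_Q(N).
$$
The bound on the height follows from
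$\hgt N^*(x)+\dim R/N^*(x)\leq\dim R$.
\end{proof}

The proof gives slightly more than was stated. Choose $f_1,\dots,f_r$ so
that the forms $L_{f_j}$ are linearly independent over $K$. Some
$r\times r$ minor of the matrix $(f_j(e_i))$ lies outside $Q$, so the map
$(f_1,\dots,f_r)\colon N_Q\to R_Q^r$ is onto, and therefore splits. Hence
in Theorem~\ref{main} one may replace $\mu_Q(N)$ by the largest rank of a
free summand of $N_Q$. This is \cite[Theorem~3.5]{EHU2}.

\section{Heights of Fitting Ideals}

We turn to the results of \cite[Section~3]{EHU1}. We follow the plan of
the proofs given there, with two shortcuts: the chain \eqref{chain}
replaces the Huneke--Rossi formula, and a coarser matrix reduction gives
Kwieci\'nski's bound and its extension at the same time.

Now $R$ need not be local. Let $M$ be the cokernel of a matrix $\varphi$
over $R$ with $n$ rows. We write $I_s(\varphi)$ for the ideal of
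$s\times s$ minors, so that $\Fitt_i(M)=I_{n-i}(\varphi)$. The first
result (\cite[Theorem~3.1]{EHU1}) concerns the ideal generated by the
entries of a linear combination $b\varphi$ of the rows, where $b\in R^n$.

\begin{Theorem}\label{rows}
Suppose that $R$ is Noetherian, universally catenary and locally
equidimensional, that its maximal ideals have equal heights, and that
$\Sym(M)$ is equidimensional. Then
$$
\hgt P\leq n+\hgt Q-\mu_Q(M)
$$
for every minimal prime $P$ of $I_1(b\varphi)$ and every prime $Q$ of $R$.
Moreover, the hypotheses persist after localizing at a prime of $R$.
\end{Theorem}

\begin{proof}
Write $\Sym(M)=S/J$, where $S=R[T_1,\dots,T_n]$ and $J=I_1(T\varphi)$.
The ring $S$ is catenary and locally equidimensional, so
$\hgt\mathfrak P=\hgt\mathfrak p+\hgt(\mathfrak P/\mathfrak p)$ for any
primes $\mathfrak p\subset\mathfrak P$ of $S$. A minimal prime
$\mathfrak p$ of $J$ is homogeneous, so it lies in $(m,T)$ for some
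maximal ideal $m$ of $R$. Since $\hgt(m,T)=\dim S$, we get
$\dim S/\mathfrak p=\dim S-\hgt\mathfrak p$. Thus $S/J$ is
equidimensional exactly when all minimal primes of $J$ have the same
height, say $h$. This condition and the conditions on $R$ survive
localization at a prime of $R$, which proves the last assertion.

Over the field of fractions of $R/Q$, the entries of $T\varphi$ span a
space of dimension $r=n-\mu_Q(M)$. As in \eqref{chain} we obtain primes
$J\subset P_r\subsetneq\dots\subsetneq P_n=(Q,T)$. Since
$\hgt(Q,T)=\hgt Q+n$, it follows that $h\leq\hgt Q+r$.

The prime $\mathfrak P=(P,T_1-b_1,\dots,T_n-b_n)$ has height $\hgt P+n$
and is minimal over $(J,T_1-b_1,\dots,T_n-b_n)$. If
$\mathfrak p\subset\mathfrak P$ is a minimal prime of $J$, then
$\hgt(\mathfrak P/\mathfrak p)\leq n$ by Lemma~\ref{krull}. Hence
$\hgt P\leq h\leq\hgt Q+r$.
\end{proof}

For the second result (\cite[Theorems~3.3 and~3.4]{EHU1}) we need Serre's
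inequality (\cite[Theorem~3, p.~V--18]{S}): proper ideals $I,I'$ of a
regular local ring satisfy $\hgt(I+I')\leq\hgt I+\hgt I'$.

\begin{Theorem}\label{fitting}
Suppose that $R$ is a regular domain with maximal ideals of equal heights,
and that $\Sym(M)$ is equidimensional. Let $e=\rank M$ and $i\geq e$.
Every minimal prime $P$ of $\Fitt_{i-1}(M)$ satisfies
$$
\hgt P\leq i(i-e)+\mu_P(M)-i.
$$
\end{Theorem}

If $P$ does not contain $\Fitt_i(M)$, then $\mu_P(M)=i$. In that case
$i\geq e$ is automatic, and the estimate becomes Kwieci\'nski's bound
$\hgt P\leq i(i-e)$.

\begin{proof}
By Theorem~\ref{rows} we may assume that $R$ is local with maximal ideal
$P$. Take $\varphi$ with $n=\mu_P(M)\geq i$ rows and entries in $P$, and
put $s=n-i+1$, so that $I_s(\varphi)$ is $P$-primary. The asserted bound
is nonnegative, so we may assume $P\neq0$.

Let $\varphi_j$ consist of the first $j$ rows of $\varphi$, and let $t$ be
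least such that $I_s(\varphi_t)$ is $P$-primary. Then $s\leq t\leq n$,
and $I=I_s(\varphi_{t-1})$ has a minimal prime $Q\neq P$. The entries of
row $t$ generate an ideal $H$ of height at most $n-e$, by
Theorem~\ref{rows} applied with the zero prime. Since
$I_s(\varphi_t)\subset Q+H$, Serre's inequality gives
$$
\hgt P\leq\hgt Q+n-e.
$$

The ideal $I_{s-1}(\varphi_{t-1})$ contains $I_s(\varphi_t)$, so it is not
contained in $Q$. Over $R_Q$, therefore, $\varphi_{t-1}$ has an invertible
square submatrix of size $s-1$. Move it to the upper left corner,
permuting only the columns and the first $t-1$ rows, and use it as a pivot
to bring $\varphi$ to the form
$$
\begin{pmatrix}1_{s-1}&0\\0&\psi\end{pmatrix}.
$$
The matrix $\psi$ has $i$ rows and presents $M_Q$. These operations do not
change $IR_Q$, which is thus generated by the entries of the first
$t-s\leq i-1$ rows of $\psi$. Each of these rows generates a proper ideal,
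of height at most $i-e$ by Theorem~\ref{rows} over $R_Q$. Serre's
inequality yields $\hgt Q=\hgt IR_Q\leq(i-1)(i-e)$, and so
$$
\hgt P\leq(i-1)(i-e)+n-e=i(i-e)+n-i,
$$
as claimed.
\end{proof}

\begin{thebibliography}{EHU2}

\bibitem[B]{B}
W. Bruns, \emph{The Eisenbud--Evans generalized principal ideal theorem
and determinantal ideals}, Proc. Amer. Math. Soc. \textbf{83} (1981),
19--24.

\bibitem[E]{E}
D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic
Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem[EE]{EE}
D. Eisenbud and E. G. Evans, Jr., \emph{A generalized principal ideal
theorem}, Nagoya Math. J. \textbf{62} (1976), 41--53.

\bibitem[EHU1]{EHU1}
D. Eisenbud, C. Huneke and B. Ulrich, \emph{A simple proof of some
generalized principal ideal theorems}, Proc. Amer. Math. Soc.
\textbf{129} (2001), 2535--2540; arXiv:math/0209186.

\bibitem[EHU2]{EHU2}
D. Eisenbud, C. Huneke and B. Ulrich, \emph{Order ideals and a
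generalized Krull height theorem}, Math. Ann. \textbf{330} (2004),
417--439; arXiv:math/0205275.

\bibitem[HR]{HR}
C. Huneke and M. E. Rossi, \emph{The dimension and components of symmetric
algebras}, J. Algebra \textbf{98} (1986), 200--210.

\bibitem[K]{K}
M. Kwieci\'nski, \emph{Bounds for codimensions of Fitting ideals},
J. Algebra \textbf{194} (1997), 378--382.

\bibitem[M]{M}
H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press,
1986.

\bibitem[S]{S}
J.-P. Serre, \emph{Alg\`ebre locale, multiplicit\'es}, Lecture Notes in
Math. 11, Springer, 1965.

\end{thebibliography}

\end{document}
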